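\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\title{The scaling limits of critical spatial branching trees\\ with a recurrent spine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all Gromov-weak scaling limits of the genealogy of a critical branching process with types in a Polish space, assuming only that its spine is Harris recurrent. No higher moment, boundedness or mixing condition is imposed, and the conditions for convergence are necessary and sufficient. The limits are indexed by two exponents $\alpha\in(1,2]$, $\beta\in(0,1]$ and by a random tree shape, and all of them occur. For $\beta=1$ they are the stable forests. For $\beta<1$, which requires a null recurrent spine, they are not L\'evy forests. When the variance is finite, a limit exists exactly under the Darling--Kac condition, and it is a Brownian forest whose branches are stretched by a $\beta$-stable subordinator. The proof uses a recursion for exponentially tilted moments of the genealogy, which are always finite.
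\end{abstract}

\section{Introduction}

\subsection{Context and motivation}

A spatial branching process is given by a Polish space $E$ of types and, for each $x\in E$, a finite point process $\Xi_x=\sum_i\delta_{\xi_i}$ on $E$. A particle of type $x$ lives for one generation and, independently of the others, leaves children whose types are distributed as $\Xi_x$. We write $T$ for the family tree, $X_v$ and $|v|$ for the type and generation of $v\in T$, and $v\wedge w$ for the last common ancestor of $v$ and $w$. We ask which random metric spaces arise as scaling limits of $T$ when the process is critical.

With one type, the answer is the Brownian Continuum Random Tree (CRT) and the stable trees \cite{Ald,DLG}. The same limits were obtained for finitely many types in \cite{Mie,Ber}, and the CRT was obtained for countably many types in \cite{dR} and for branching diffusions in \cite{Pow}. On a general type space, Foutel-Rodier \cite{FR} proved convergence to the CRT by a method of moments. He assumed a bounded harmonic function, uniform convergence of the mean semi-group, and offspring moments of all orders. Horton and Powell \cite{HP} treated continuous time with bounded second moments and exponential mixing. If the harmonic function is unbounded, even binary branching can produce stable genealogies \cite{BBS,FST}. It is conjectured in \cite[Remark~1]{FR} that a finite variance suffices for the CRT, and that stable limits are typical otherwise. That paper also points out that no general theory is available.

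In all these works the type along a typical line of descent, called the spine, reaches an equilibrium, and the limit is one that a single-type process could also produce. Criticality does not force such an equilibrium. In the theory of non-negative kernels and of elliptic operators \cite{Num,Pin}, the critical case is the one where the spine is \emph{recurrent}, and it may be null recurrent. This already happens for a random walk on $\mathbb Z^d$, $d\le4$, that branches only at the origin. Population sizes have been studied in particular models of this kind \cite{Sag,VT,FLG,JR}, but we know of no general result on their trees. This paper has two aims.
\begin{itemize}
\item Give necessary and sufficient conditions for the tree to have a scaling limit, under recurrence of the spine alone.
\item Describe all possible limits.
\end{itemize}

\subsection{Classification of the scaling limits}\label{SS:results}

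Let $Mg(x)=\E[\langle\Xi_x,g\rangle]$, and let $\P_x$ be the law of the process started from one particle of type $x$.

\begin{assumption}\label{ass}
\begin{enumerate}[(i)]
\item There is a measurable $h\colon E\to(0,\infty)$ with $Mh=h$.
\item The spine, that is, the Markov chain $(\zeta_k)_{k\ge0}$ with kernel $Pg=M(hg)/h$, is Harris recurrent. We write its invariant $\sigma$-finite measure as $h\pi$.
\item The variance $\Sigma^2=\int_E\E_x\big[\sum_{i\ne j}h(\xi_i)h(\xi_j)\big]\pi(\dd x)$ belongs to $(0,\infty]$.
\end{enumerate}
\end{assumption}

Point (iii) only excludes processes that never branch. Each of $\pi(E)$, $\pi(h)$ and $\Sigma^2$ may be infinite. Fix a measurable $f\colon E\to[0,\infty)$ with $0<\pi(f)<\infty$, and put
\[
\mu=\sum_{v\in T}f(X_v)\,\delta_{(v,X_v)},\qquad |\mu|=\sum_{v\in T}f(X_v).
\]
If $\pi$ is finite, as in \cite{FR}, a constant $f$ gives the counting measure. Take $n$ independent trees with law $\P_x$, join them at their roots, divide graph distances by $a_n$ and divide masses by $b_n$. This gives a pointed marked metric measure space $\bar\cF_n$. We call a limit of $\bar\cF_n$ \emph{non-trivial} if, with positive probability, it has some mass away from the root.

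\paragraph{Three characteristics of the process.}
In Sections~\ref{S:lines} and~\ref{S:moments} we construct a set $\cL\subset T$ of vertices, the \emph{exits}, at which lines of descent forget their past. It comes with a finite measure $\nu$ such that $\nu(h)=1$ and $\E_x[\sum_{v\in\cL}g(X_v)]=h(x)\nu(g)$. If $\pi$ has an atom $o$, for instance if $E$ is countable, one can take for $\cL$ the first vertex of type $o$ after the root on each line of descent, and $\nu=\delta_o/h(o)$. The tree stopped at $\cL$ is called the \emph{excursion}, and $T^\circ$ is the set of its vertices other than the exits. We write $\P_\nu=\int\P_x\,\nu(\dd x)$, and normalise $\pi$ and $f$ so that
\begin{equation}\label{eq:norm}
\pi(g)=\E_\nu\Big[\sum_{v\in T^\circ}g(X_v)\Big],\qquad \pi(f)=1.
\end{equation}
Let $\Delta=\sum_{v\in\cL}h(X_v)$. For small $\theta\geq 0$ and for $t>0$, define
\[
\Psi(\theta)=\E_\nu\Big[\prod_{v\in\cL}(1-\theta h(X_v))-1+\theta\Delta\Big],
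\qquad
\frac1{G(t)}=\E_\nu\Big[\sum_{v\in\cL}h(X_v)\big(1-e^{-|v|/t}\big)\Big].
\]
Both functions have an intrinsic meaning. We will see that $\E_x[1-e^{-\eps|\mu|}]\sim h(x)\Psi^{-1}(\eps)$ as $\eps\to0$, and that $G$ is the discounted Green function:
\begin{equation}\label{eq:green}
\sum_{k\ge0}e^{-k/t}M^kf(x)\sim h(x)\,\pi(f)\,G(t),\qquad t\to\infty,
\end{equation}
in both cases for $\pi$-a.e.\ $x$. The third characteristic is the shape of the excursion. Given the excursion, pick exits $v_1,v_2,\dots$ independently with probabilities $h(X_v)/\Delta$, and set $H=(|v_i\wedge v_j|)_{i,j\ge1}$. Consider the following conditions.
\begin{enumerate}[(A)]
\item $\Psi$ is regularly varying at $0$ with index $\alpha\in(1,2]$.
\item $G$ is regularly varying at $\infty$ with index $\beta\in(0,1]$.
\end{enumerate}
Under (A) and (B) we set
\[
b(t)=1/\Psi(1/t),\qquad G(a(t))\sim b(t)/t,\qquad \gamma=(\alpha-1)/\beta ,
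\]
where $a$ is chosen regularly varying with index $\gamma$.
\begin{enumerate}[(C)]
\item If $\alpha<2$ and $\beta<1$, then under $\P_\nu(\,\cdot\mid\Delta>t)$ the array $H/a(\Delta)$ converges as $t\to\infty$, in the sense of finite-dimensional distributions, to an array $\varrho$.
\end{enumerate}
If $\alpha=2$ or $\beta=1$, condition (C) is void and we set $\varrho=0$.

\paragraph{The limits.}
A \emph{shape} is an exchangeable symmetric array $(\varrho_{ij})_{i,j\ge1}$ of non-negative random variables with $\varrho_{ij}\ge\min(\varrho_{ik},\varrho_{kj})$ for all $i,j,k$. It codes a rooted tree in which tip $i$ has height $\varrho_{ii}$, and the paths to tips $i$ and $j$ separate at height $\varrho_{ij}$. Call $(\alpha,\beta,\varrho)$ \emph{admissible} if either $\varrho=0$, in which case we put $p=0$, or $\alpha<2$, $\beta<1$ and
\[
p:=\frac{\alpha\,\Gamma(1-\beta)}{\Gamma(2-\alpha)}\,\E\big[\varrho_{11}^\beta\big]\le1 .
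\]
With $c_\alpha=\alpha(\alpha-1)/\Gamma(2-\alpha)$ and $c_2=0$, define
\[
\kappa(q)=\alpha+(1-p)q^\beta+c_\alpha\int_0^\infty\E\big[1-e^{-qr^\gamma\varrho_{11}}\big]e^{-r}r^{-\alpha}\,\dd r .
\]
Since $\kappa-\alpha$ is the Laplace exponent of a subordinator, $\alpha/\kappa$ is the Laplace transform of a probability measure on $[0,\infty)$. We build a finite tree $\sS$ from independent ingredients as follows.
\begin{itemize}
\item Take a Galton--Watson tree with offspring generating function $z+(1-z)^\alpha/\alpha$. It is critical, and no vertex has exactly one child.
\item Replace each vertex by a segment whose length has Laplace transform $\alpha/\kappa$.
\item If the vertex has $j\ge2$ children, put on top of its segment the tree coded by $(R^\gamma\varrho_{ik})_{i,k\le j}$, where $R$ has the Gamma$(j-\alpha)$ law. The segments of the children start at the $j$ tips. If $\varrho=0$ this tree is a point.
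\item If the vertex has no child, the top of its segment is a leaf of $\sS$, and it gets a mark with law $f\pi$.
\end{itemize}
For $z>0$, the forest $\cF_z(\alpha,\beta,\varrho)$ is the random space with the following property. For every $s>0$, a Poisson sample with intensity $s^\alpha$ times its measure is distributed as the leaves of a Poisson$(zs)$ number of copies of $\sS$, joined at their roots, with distances multiplied by $s^{-\gamma}$. Its existence is part of the theorem.

For $\beta=1$, these are the Poisson marginals of the $\alpha$-stable forest \cite[Section~3.2]{DLG}. For $\beta<1$ the segment lengths are not exponential, so the limit is not a L\'evy forest. If $\varrho=0$, the marginals are those of the stable forest with branches stretched by a $\beta$-stable subordinator. In general, one may picture a stable forest in which, in addition, each branch point of size $r$ is blown up into a copy of $r^\gamma\varrho$.

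\begin{theorem}\label{thm:main}
Suppose that Assumption~\ref{ass} holds. The following statements are true for $\pi$-a.e.\ $x$.
\begin{enumerate}[\rm(i)]
\item There exist $a_n,b_n\to\infty$ such that $\bar\cF_n$ converges in distribution to a non-trivial limit for the marked Gromov-weak topology if and only if {\rm(A)}, {\rm(B)} and {\rm(C)} hold.
\item In that case $a_n/a(n)$ and $b_n/b(n)$ have positive finite limits, and $(\alpha,\beta,\varrho)$ is admissible. With $a_n=a(n)$ and $b_n=b(n)$,
\[
\bar\cF_n\xrightarrow[n\to\infty]{}\cF_{h(x)}(\alpha,\beta,\varrho).
\]
\end{enumerate}
Moreover, every admissible triple is obtained from a process with countably many types, and the law of the limit determines $\alpha$, $\beta$ and the law of $\varrho$.
\end{theorem}

If the spine is positive recurrent then $G(t)\sim t/\pi(h)$, so that $\beta=1$ and only stable forests can appear. The main content of the theorem is the case $\beta<1$. It takes a simple form when the variance is finite, where it becomes a version for trees of the Darling--Kac theorem \cite{DK}.

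\begin{corollary}\label{cor:finite}
Suppose that Assumption~\ref{ass} holds and that $\Sigma^2<\infty$. For $\pi$-a.e.\ $x$, a non-trivial limit exists if and only if the Green function \eqref{eq:green} is regularly varying with some index $\beta\in(0,1]$. With $b_n=2n^2/\Sigma^2$ and $G(a_n)\sim2n/\Sigma^2$, the limit is $\cF_{h(x)}(2,\beta,0)$. It is the Brownian forest if $\beta=1$, and it is almost surely unbounded if $\beta<1$.
\end{corollary}

The last claim shows that the Gromov-weak topology cannot be replaced in general by the Gromov--Hausdorff--Prohorov topology. We can also state the result for one tree $\bar{\mathcal T}_n$, rescaled by $a(n)$ and $b(n)$, in the form used in \cite{FR}.

\begin{corollary}\label{cor:single}
Under Assumption~\ref{ass} and {\rm(A)}, {\rm(B)}, {\rm(C)}, there is a measure $\mathbb M$, depending only on $(\alpha,\beta,\varrho)$ and $f\pi$, such that for $\pi$-a.e.\ $x$ and all $\eta>0$, the measures $n\P_x(\bar{\mathcal T}_n\in\cdot\,)$ converge weakly to $h(x)\mathbb M$ on the set of spaces of mass larger than $\eta$.
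\end{corollary}

\paragraph{Two examples.}
First, let $E=\mathbb Z^d$, and let each child be born at an independent uniform neighbour of its parent. A particle away from $0$ has one child. A particle at $0$ has a number of children with finite positive variance and mean $1/r_d$, where $r_d$ is the return probability of simple random walk. Then $h(x)$ is the probability of hitting $0$ from $x$, and the spine is the walk conditioned to keep returning to $0$. Its return time has a tail of order $t^{-1/2}$ for $d=1$, $1/\log t$ for $d=2$, and $t^{1-d/2}$ for $d\ge3$. Take $f=\ind_{\{0\}}$. By Corollary~\ref{cor:finite}, the limit is Brownian for $d\ge4$, it is $\cF(2,\frac12,0)$ for $d=1$ and $d=3$, and there is no non-trivial limit for $d=2$.

Second, let $E=\{1,2,\dots\}$ and $\alpha\in(1,2)$. A particle of type $1$ has one child of type $j\ge2$ with probability $p_j\sim cj^{-1-\alpha}$, where $\sum_jjp_j=1$, and otherwise has no child. A particle of type $j\ge2$ has two children, whose types are the numbers of leaves in the two root subtrees of a uniform plane binary tree with $j$ leaves. Here $h(j)=j$, $\pi$ is finite, and we take the counting measure. The excursion from type $1$ is an edge followed by a uniform binary tree. Given $j$ leaves, this tree rescaled by $\sqrt j$ converges to the CRT \cite{Ald}, and its rescaled height has bounded moments \cite{FO}. Hence (A), (B) and (C) hold with $\beta=\min(1,2\alpha-2)$. The limit is the $\alpha$-stable forest if $\alpha\ge3/2$. If $\alpha<3/2$ it is not, and $\varrho$ is a sample from a multiple of the CRT. So non-L\'evy limits occur even with at most two children per particle.

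\begin{remark}
Assumption~1 of \cite{FR}, read with bounded measurable test functions, implies that the spine is positive Harris recurrent. With continuous test functions only, it need not. Thus Corollary~\ref{cor:finite} proves the finite variance conjecture of \cite{FR}, in its Gromov-weak form, for Harris recurrent spines. We do not treat transient spines, weights with $\pi(f)=\infty$, or the genealogy of a single generation.
\end{remark}

\subsection{Main proof ideas: regeneration and tilted moments}

The moments used in \cite{FR} may be infinite here. We therefore weight them by $e^{-\eps|\mu|}$. The resulting tilted moments describe the tree spanned by a Poisson sample, as in \cite[Section~3.2]{DLG}, and they are always finite. Cutting the tree at $\cL$ gives a recursion for them (Proposition~\ref{prop:rec}), in the spirit of the factorised many-to-few formula of \cite{FR}. It holds for every process satisfying Assumption~\ref{ass}, and it is triangular. Solving it forwards gives convergence, and solving it backwards shows that the conditions are necessary.

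Reduction to the vertices of one type is the method of \cite{Mie,dR}. Without an atom, only the mean semi-group regenerates, by the construction of \cite{AN,Num}, and Lemma~\ref{lem:memory} shows that this is enough. Objects close to our limits have been built before from explicit ingredients. A subordinator indexed by the CRT appears in \cite{FLG}, and trees with long random edges are studied in \cite{SS}. Stable trees with blown-up branch points are constructed in \cite{CK,SSS}; see also the self-similar trees of \cite{BCR}. What is new here is that such objects are the limits of general spatial branching processes, and that there are no others.

Section~\ref{S:lines} constructs the exits, Section~\ref{S:moments} proves the recursion, and Section~\ref{S:mmm} deals with Poisson samples of metric spaces. The main results are proved in Section~\ref{S:proof}.

\section{Preliminaries on regeneration lines}\label{S:lines}

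\subsection{Construction}

Let $\hat\P_x$ be the law of the spine started from $x$, together with i.i.d.\ uniform variables $(U_k)$ used for randomisation. By Harris recurrence \cite[Chapter~2]{Num}, there are $m\ge1$, $\eta>0$, a set $C$ with $\pi(C)>0$ and a probability measure $\hat\nu$ such that $P^m(x,\cdot)\ge\eta\hat\nu$ for $x\in C$. Replacing $\hat\nu$ by its normalised restriction to a set of positive measure only changes $\eta$. So we may assume that $\hat\nu$ is carried by a set $B$ on which $h$ and $1/h$ are bounded.

Whenever the spine is in $C$ and no trial is in progress, toss a fair coin. On heads, start a trial that lasts $m$ steps. A trial leading from $x$ to $y$ succeeds with probability $\eta\,\frac{\dd\hat\nu}{\dd P^m(x,\cdot)}(y)$. Let $\tau$ be the end of the first successful trial. Given its past, a trial succeeds and ends in $\dd y$ with probability $\eta\hat\nu(\dd y)$. Hence under every $\hat\P_x$ the stopping time $\tau\ge1$ is finite, and $\zeta_\tau$ has law $\hat\nu$ and is independent of $\tau$. If $o$ is an atom of $\pi$, the first return time to $o$ has the same properties with $\hat\nu=\delta_o$ and $B=\{o\}$. We allow either choice, and put $\nu=\hat\nu/h$.

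Now attach i.i.d.\ uniform variables to the vertices of $T$ and apply the stopping rule along each line of descent. Let $\cL$ be the set of vertices at which it stops, and $T^\circ$ the set of vertices at which it has not yet stopped. We call $\cL$ a \emph{regeneration line}. Given the excursion, the subtrees rooted at the exits $v$ are independent with laws $\P_{X_v}$, see \cite{BK}.

\begin{lemma}\label{lem:line}
Let $\phi,g\ge0$ be measurable.
\begin{enumerate}[\rm(i)]
\item $\E_x[\sum_{v\in\cL}\phi(|v|)g(X_v)]=h(x)\hat\E_x[\phi(\tau)]\,\nu(g)$. In particular $\cL$ is a.s.\ finite, the exits have types in $B$, and $1/G(t)=\hat\E_{\hat\nu}[1-e^{-\tau/t}]$.
\item The measure $\pi$ can be normalised as in \eqref{eq:norm}. If $\pi(g)<\infty$, then $\E_x[\sum_{v\in T^\circ}g(X_v)]<\infty$ for $\pi$-a.e.\ $x$.
\item With this normalisation, $\E_\nu[\sum_{v\ne w\in\cL}h(X_v)h(X_w)]=\Sigma^2$, and \eqref{eq:green} holds for $\pi$-a.e.\ $x$.
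\end{enumerate}
\end{lemma}

\begin{proof}
Point (i) is the many-to-one formula. The same formula gives
\[
\E_x\Big[\sum_{v\in T^\circ}g(X_v)\Big]=h(x)A(x),\qquad A(x)=\hat\E_x\Big[\sum_{k<\tau}\frac gh(\zeta_k)\Big].
\]
Under $\hat\P_{\hat\nu}$ the variables $\zeta_0$ and $\zeta_\tau$ have the same law, so the expected occupation measure before $\tau$ is invariant for $P$. It gives finite mass to $C$ (or to $o$), so it is a multiple of $h\pi$. This justifies \eqref{eq:norm}. In the construction by trials, with conditional probability at least $2^{-k}$ given the path, no trial starts before time $k$. Thus $2^{-k}\hat\nu P^k(A)\le\hat\nu(A)=\pi(g)$. As $h\pi\le\sum_k\hat\nu P^k$, point (ii) follows. For a return time, it follows directly from the Markov property at times $k<\tau$.

For (iii), group pairs of distinct exits according to their last common ancestor, which lies in $T^\circ$. Condition on its line of descent and on the types $\xi_i$ of its children. The exits descending from distinct children are independent. Since $\tau$ is finite, those descending from child $i$ have expected total weight $h(\xi_i)$. So \eqref{eq:norm} gives $\Sigma^2$.

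Finally, let $R_t(x)$ be the left side of \eqref{eq:green}, and $r_t(x)=\E_x[\sum_{v\in T^\circ}e^{-|v|/t}f(X_v)]$. By (i), $R_t(x)=r_t(x)+h(x)\hat\E_x[e^{-\tau/t}]\nu(R_t)$. Summing over successive regenerations gives $\nu(R_t)=G(t)\nu(r_t)$. As $t\to\infty$ we have $G(t)\to\infty$ and $\nu(r_t)\to\pi(f)$, while $r_t(x)$ stays bounded for $\pi$-a.e.\ $x$.
\end{proof}

\subsection{The branching mechanism of the excursion}

Throughout, $q$ denotes a square matrix with non-negative entries, $|q|$ is the sum of its entries, and $\langle q,H\rangle=\sum_{i,j}q_{ij}H_{ij}$. We write $q\oplus0$ for $q$ bordered by a row and a column of zeros. For a tuple of vertices, $H(\mathbf v)=(|v_i\wedge v_j|)_{i,j}$. For $j\ge1$ and $0\le\theta\le1/\sup_Bh$, set
\[
D_j(\theta,q)=\E_\nu\Big[\sum_{\substack{v_1,\dots,v_j\in\cL\\\text{distinct}}}e^{-\langle q,H(\mathbf v)\rangle}\prod_{i=1}^jh(X_{v_i})\prod_{v\in\cL\setminus\mathbf v}(1-\theta h(X_v))\Big].
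\]
Keep each exit $v$ independently with probability $\theta h(X_v)$, and let $K$ be the number of exits kept. Then $\Psi(\theta)=\E_\nu[(K-1)_+]$ and $\P_\nu(K=j)=\theta^jD_j(\theta,0)/j!$. Together with a differentiation, this gives
\begin{equation}\label{eq:D}
-\partial_\theta D_j(\theta,q)=D_{j+1}(\theta,q\oplus0)\quad(j\ge1),\qquad
\theta^jD_j(\theta,q)\le j!\,\Psi(\theta)\quad(j\ge2).
\end{equation}
Moreover $\Psi'=1-D_1(\cdot,0)$, and $|\Psi^{(j)}|=D_j(\cdot,0)$ for $j\ge2$. So $\Psi(0)=\Psi'(0)=0$, and $\Psi''$ is non-increasing with $\Psi''(0+)=\Sigma^2$ by Lemma~\ref{lem:line}. It follows that
\begin{equation}\label{eq:doubling}
c\,\Psi(\theta)\le\Psi(c\theta)\le c^2\,\Psi(\theta),\qquad c\ge1.
\end{equation}
From \eqref{eq:D} we get, for $j\ge1$, $\eta\le1/2$ and $\theta',\theta''\in[(1-\eta)\theta,(1+\eta)\theta]$,
\begin{equation}\label{eq:lip}
\theta^j\,|D_j(\theta',q)-D_j(\theta'',q)|\le C_j\,\eta\,\Psi(\theta).
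\end{equation}
For a number $q>0$, it also gives
\begin{equation}\label{eq:D1}
1-D_1(\theta,q)=\frac1{G(1/q)}+\int_0^\theta D_2(t,q\oplus0)\,\dd t .
\end{equation}
This remains true for $q=0$ with $1/G(\infty)=0$.

\section{The tilted moments of branching processes}\label{S:moments}

\subsection{Notation and decomposition at the exits}

Fix a non-empty finite set $I$, a matrix $q$ indexed by $I$, and measurable functions $g_i\colon E\to[0,1]$ for $i\in I$. For $\eps,a>0$, define
\[
u(y)=\E_y\big[1-e^{-\eps|\mu|}\big],\qquad
m_I(y)=\eps^{|I|}\,\E_y\Big[e^{-\eps|\mu|}\sum_{\mathbf v\in T^I}e^{-\langle q,H(\mathbf v)\rangle/a}\prod_{i\in I}(fg_i)(X_{v_i})\Big],
\]
and $\theta=\theta(\eps)=\nu(u)$. For $J\subset I$, $m_J$ is defined with the restrictions of $q$ and $(g_i)$ to $J$. Give each vertex $v$ a Poisson number of points with mean $\eps f(X_v)$. Then $u$ is the probability that there is a point, and $m_I$ is at most $|I|!$ times the probability that there are exactly $|I|$ points. In particular $m_I\le|I|!\,u$.

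Let $F=\sum_{v\in T^\circ}f(X_v)$, so that $\E_\nu[F]=\pi(f)<\infty$. For a partition $\cP$ of $I$, let $q^\cP_{JJ'}=\sum_{i\in J,\,j\in J'}q_{ij}$ for $J,J'\in\cP$. Group the entries of $\mathbf v$ according to the exit from which they descend. The branching property gives
\begin{align}
u(y)&=\E_y\Big[1-e^{-\eps F}\prod_{v\in\cL}(1-u(X_v))\Big],\label{eq:u}\\
m_I(y)&=r_I(y)+\sum_\cP\E_y\Big[e^{-\eps F}\sum_{\substack{\mathbf w\in\cL^\cP\\\text{distinct}}}e^{-\langle q^\cP,H(\mathbf w)\rangle/a}\prod_{J\in\cP}m_J(X_{w_J})\prod_{v\in\cL\setminus\mathbf w}(1-u(X_v))\Big].\label{eq:m}
\end{align}
Here $r_I(y)\le|I|!\,\eps\,\E_y[F]$ is the contribution of the tuples with an entry in $T^\circ$.

\begin{lemma}\label{lem:finite}
We have $|\mu|<\infty$ $\P_\nu$-a.e. As $\eps\to0$, $\theta\to0$ and $\theta/\eps\to\infty$.
\end{lemma}

\begin{proof}
Let $u_0(y)=\P_y(|\mu|=\infty)$. Since $F$ and $\cL$ are finite $\P_\nu$-a.e.,
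\[
\nu(u_0)=\E_\nu\Big[1-\prod_{v\in\cL}(1-u_0(X_v))\Big]\le\E_\nu\Big[\sum_{v\in\cL}u_0(X_v)\Big]=\nu(u_0).
\]
If $\nu(u_0)>0$, then $u_0>0$ everywhere by Lemma~\ref{lem:line}(i). Since $\Sigma^2>0$, there are at least two exits with positive probability. The inequality is then strict, which is absurd. So $\nu(u_0)=0$ and $\theta\to0$. By monotone convergence $\theta/\eps\to\E_\nu[|\mu|]$. This is infinite, because $\E_\nu[|\mu|]=\pi(f)+\E_\nu[|\mu|]$.
\end{proof}

\subsection{Loss of memory}

In the rest of this section, limits are taken as $\eps\to0$ and $a\to\infty$, with no relation between the two, and with $I$, $q$, $(g_i)$ fixed.

\begin{lemma}\label{lem:memory}
For every $y$ with $\E_y[F]<\infty$,
\begin{equation}\label{eq:memory}
u(y)=h(y)\theta+o(\theta),\qquad m_I(y)=h(y)\nu(m_I)+o(\theta).
\end{equation}
The regeneration line can be chosen so that \eqref{eq:memory} holds uniformly in $y\in B$, for all $I$, $q$ and $(g_i)$.
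\end{lemma}

\begin{proof}
Let $\bar h(y)=h(y)+\E_y[F]$, so that $\nu(\bar h)<\infty$. By \eqref{eq:u}, $u(y)\le\eps\E_y[F]+h(y)\theta$. Hence $u\le\theta\bar h$ as soon as $\eps\le\theta$. With $\bar\Delta=\sum_{v\in\cL}\bar h(X_v)$, put
\[
\omega(y,\delta)=\delta\,\E_y[F]+\E_y\Big[\sum_{v\in\cL}\bar h(X_v)\min\big(1,\delta(|v|+F+\bar\Delta)\big)\Big].
\]
As $\E_y[\bar\Delta]=h(y)\nu(\bar h)<\infty$, this decreases to $0$ as $\delta\downarrow0$ whenever $\E_y[F]<\infty$. Take $\delta=\max(\eps/\theta,\eps,\theta,|q|/a)$, which tends to $0$ by Lemma~\ref{lem:finite}.

In \eqref{eq:m}, the partitions with at least two blocks contribute at most $|I|!$ times the probability that two exits have points in their subtrees. This probability is at most $\E_y[\theta\bar\Delta\min(1,\theta\bar\Delta)]$. The one-block term differs from $\E_y[\sum_{v\in\cL}m_I(X_v)]=h(y)\nu(m_I)$ by at most
\[
|I|!\,\E_y\Big[\sum_{v\in\cL}\theta\bar h(X_v)\min\big(1,\eps F+|q||v|/a+\theta\bar\Delta\big)\Big].
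\]
Thus $|m_I(y)-h(y)\nu(m_I)|\le3|I|!\,\theta\,\omega(y,\delta)$. In the same way, \eqref{eq:u} gives $|u(y)-h(y)\theta|\le\theta\,\omega(y,\delta)$. This proves \eqref{eq:memory}.

For a return time to an atom there is nothing more to prove. Otherwise, by Egorov's theorem, $\omega(\cdot,\delta)\to0$ uniformly on some $B'\subset B$ with $\nu(B')>0$. Build a new line from the normalised restriction of $\hat\nu$ to $B'$, and let $\nu'$ be the corresponding measure, so that $\nu'(h)=1$. The functions $u$ and $m_I$ do not depend on the line. Integrating \eqref{eq:memory} gives $\nu'(u)\sim\theta$ and $\nu'(m_I)=\nu(m_I)+o(\theta)$. So \eqref{eq:memory} holds for the new line, uniformly on $B'$.
\end{proof}

From now on we fix a line for which \eqref{eq:memory} is uniform on $B$, and we impose \eqref{eq:norm}. Multiplying $f$ by a constant does not affect uniformity. This is the line used in Section~\ref{SS:results}. We also fix $x$ with $\E_x[F]<\infty$, which holds for $\pi$-a.e.\ $x$.

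\subsection{The recursion}

\begin{proposition}\label{prop:rec}
We have $\Psi(\theta)\sim\eps$, and
\begin{equation}\label{eq:rec}
\big(\nu(m_I)+o(\theta)\big)\big(1-D_1(\theta,\tfrac{|q|}a)\big)
=\eps\,\chi_I+\sum_{|\cP|\ge2}D_{|\cP|}\big(\theta,\tfrac{q^\cP}a\big)\prod_{J\in\cP}\nu(m_J)+o(\eps),
\end{equation}
where $\chi_{\{i\}}=\pi(fg_i)$, and $\chi_I=0$ if $|I|\ge2$.
\end{proposition}

\begin{proof}
There is $\eta\to0$ such that $(1-\eta)\theta h\le u\le(1+\eta)\theta h$ on $B$. Integrate \eqref{eq:u} against $\nu$ and use $\theta=\E_\nu[\sum_{v\in\cL}u(X_v)]$. This gives
\[
\E_\nu\Big[(1-e^{-\eps F})\prod_{v\in\cL}(1-u(X_v))\Big]=\E_\nu\Big[\prod_{v\in\cL}(1-u(X_v))-1+\sum_{v\in\cL}u(X_v)\Big].
\]
The left side is equivalent to $\eps\E_\nu[F]=\eps$, by dominated convergence. The right side is non-decreasing in $u$, so it lies between $\Psi((1-\eta)\theta)$ and $\Psi((1+\eta)\theta)$. By \eqref{eq:doubling}, $\Psi(\theta)\sim\eps$.

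We now integrate \eqref{eq:m} against $\nu$ and simplify it in four steps.

\emph{Points in the excursion.} Since $|\mu|<\infty$, dominated convergence gives $\nu(r_{\{i\}})=\eps\pi(fg_i)+o(\eps)$. For $|I|\ge2$ it gives
\[
\nu(r_I)\le|I|\,\eps\,\E_\nu\big[F(\eps|\mu|)^{|I|-1}e^{-\eps|\mu|}\big]=o(\eps).
\]

\emph{The factor $e^{-\eps F}$.} The sum over $\mathbf w$ is at most $|I|!$ times the conditional probability that some exit has a point in its subtree. So it is at most $|I|!\min(1,2\theta\Delta)$. Removing $e^{-\eps F}$ therefore costs at most $|I|!\,\eps\,\E_\nu[F\min(1,2\theta\Delta)]=o(\eps)$ for each $\cP$.

\emph{The exits without points.} Let $j=|\cP|\ge1$. We have $m_J\le C\theta h$ on $B$. Replacing $u$ by $\theta h$ in the last product therefore costs at most
\[
C\theta^j\big(D_j((1-\eta)\theta,0)-D_j((1+\eta)\theta,0)\big),
\]
which is $o(\eps)$ by \eqref{eq:lip}.

\emph{The exits with points.} If $j\ge2$, replacing each $m_J$ by $h\,\nu(m_J)$ costs $o(\theta^jD_j(\theta,0))$, which is $o(\eps)$ by \eqref{eq:D}. This yields the sum in \eqref{eq:rec}. We move the term with $j=1$ to the left side, and write $\nu(m_I)=\E_\nu[\sum_{w\in\cL}m_I(X_w)]$. The left side becomes
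\[
\E_\nu\Big[\sum_{w\in\cL}m_I(X_w)\Big(1-e^{-|q||w|/a}\prod_{v\in\cL\setminus\{w\}}(1-\theta h(X_v))\Big)\Big].
\]
The inner bracket is non-negative, and $m_I=h\,(\nu(m_I)+o(\theta))$ uniformly on $B$. So this equals the left side of \eqref{eq:rec}.
\end{proof}

\section{Marked metric measure spaces}\label{S:mmm}

\subsection{Poisson samples and convergence}

We consider complete separable metric spaces $(Y,d)$ with a root $\rho$ and a finite measure $\mu$ on $Y\times E$, under the marked Gromov-weak topology \cite{GPW,DGP,FR}. For points $y_i\in Y$, put $H_{ij}=\frac12(d(\rho,y_i)+d(\rho,y_j)-d(y_i,y_j))$. In a tree this is the height of $y_i\wedge y_j$. The \emph{$\lambda$-sample} is the Poisson process with intensity $\lambda\mu$, recorded through its size, its matrix $H$ and its marks, in uniform random order. Its law is described by the expectations of
\begin{equation}\label{eq:Phi}
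\Phi_I=\lambda^{|I|}e^{-\lambda|\mu|}\int e^{-\langle q,H\rangle}\prod_{i\in I}g_i(e_i)\,\mu^{\otimes I}(\dd\mathbf y,\dd\mathbf e),\qquad\Phi_\emptyset=e^{-\lambda|\mu|}.
\end{equation}
Indeed, $\E[\Phi_I]/|I|!$ is the transform of the sample on the event that it has $|I|$ points. For continuous $g_i$, these functionals are bounded and continuous. As $\lambda$, $I$, $q$ and $(g_i)$ vary, they span an algebra that separates spaces, so their expectations determine the law of a random space.

We use the following tightness criterion, from \cite[Theorem~3]{GPW} and \cite[Theorem~4]{DGP}. Write $\bar\mu=\mu/|\mu|$. A sequence of random spaces is tight if $|\mu_n|$ is tight in $(0,\infty)$, the height and the mark of a point drawn from $\bar\mu_n$ are tight, and for every $\delta>0$
\begin{equation}\label{eq:GPW}
\lim_{\eta\to0}\limsup_{n\to\infty}\E\big[\bar\mu_n\{y:\bar\mu_n(B(y,\delta))\le\eta\}\big]=0 .
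\end{equation}
Here $B(y,\delta)$ is the open ball. Let $\iota_\delta$ be the proportion of points of a sample that have no other point at distance less than $\delta$, with $\iota_\delta=0$ for the empty sample.

\begin{lemma}\label{lem:tight}
Suppose that, for every $\lambda$, the $\lambda$-samples of a sequence of random spaces converge in law to some $\mathcal S_\lambda$. Suppose that $\P(\mathcal S_\lambda=\emptyset)\to0$ and $\E[\iota_\delta(\mathcal S_\lambda)]\to0$ as $\lambda\to\infty$, for every $\delta>0$. Then the spaces converge in distribution to a space whose samples are the $\mathcal S_\lambda$.
\end{lemma}

\begin{proof}
The sample sizes are tight, and $\E[e^{-\lambda|\mu_n|}]\to\P(\mathcal S_\lambda=\emptyset)$. So $|\mu_n|$ is tight in $(0,\infty)$. The first point of a non-empty sample is drawn from $\bar\mu_n$, so heights and marks are tight. By the Mecke formula and Jensen's inequality, given the space,
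\[
\E[\iota_\delta]\ge\int\frac{\lambda\,e^{-\lambda\mu_n(B(y,\delta))}}{1+\lambda|\mu_n|}\,\mu_n(\dd y)
\ge\frac{\lambda|\mu_n|}{e(1+\lambda|\mu_n|)}\;\bar\mu_n\{y:\mu_n(B(y,\delta))\le1/\lambda\}.
\]
The function $\iota_\delta$ is bounded and upper semi-continuous. Letting $n\to\infty$ and then $\lambda\to\infty$ gives \eqref{eq:GPW}. Every limit point has samples $\mathcal S_\lambda$, and these determine its law.
\end{proof}

\subsection{The limiting forests and their moments}

Fix an admissible triple. For $j\ge2$ and $s>0$, let
\begin{equation}\label{eq:dj}
d_j(s,q)=c_\alpha\int_0^\infty r^{j-1-\alpha}e^{-sr}\,\E\big[e^{-r^\gamma\langle q,\varrho\rangle}\big]\,\dd r
\end{equation}
if $\alpha<2$. If $\alpha=2$, let $d_2=2$ and $d_j=0$ for $j\ge3$. In all cases $d_j(s,0)=|\frac{\dd^j}{\dd s^j}s^\alpha|$. For a number $q\ge0$, let
\[
\kappa(s,q)=q^\beta+\int_0^sd_2(t,q\oplus0)\,\dd t .
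\]
When $\alpha<2$ and $\beta<1$, the change of variable $r\mapsto r^\gamma$ gives, for $y\ge0$,
\begin{equation}\label{eq:p}
c_\alpha\int_0^\infty\big(1-e^{-yr^\gamma}\big)r^{-\alpha}\,\dd r=\frac{\alpha\,\Gamma(1-\beta)}{\Gamma(2-\alpha)}\,y^\beta .
\end{equation}
It follows that $\kappa(1,q)=\kappa(q)$, an identity that is immediate when $\varrho=0$.

Let $\mathcal S_{s^\alpha}$ be the set of leaves of a Poisson$(zs)$ number of copies of $\sS$, joined at their roots, with distances multiplied by $s^{-\gamma}$. Define
\[
\sm_I=s\,\E\Big[\sum e^{-s^{-\gamma}\langle q,H\rangle}\prod_{i\in I}g_i(e_i)\Big],
\]
where the sum runs over the bijections from $I$ to the leaves of $\sS$, and $e_i$ is the mark of leaf $i$. The analogue of $\E[\Phi_I]$ for $\mathcal S_{s^\alpha}$ is then
\begin{equation}\label{eq:limitforest}
e^{-zs}\sum_\cP\prod_{J\in\cP}z\,\sm_J .
\end{equation}

\begin{lemma}\label{lem:limit}
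\begin{enumerate}[\rm(i)]
\item The numbers $\sm_I$ are the unique solution of
\begin{equation}\label{eq:limitrec}
\sm_I\,\kappa(s,|q|)=s^\alpha\chi_I+\sum_{|\cP|\ge2}d_{|\cP|}(s,q^\cP)\prod_{J\in\cP}\sm_J .
\end{equation}
\item For every $\delta>0$, $\E[\iota_\delta(\mathcal S_\lambda)]\to0$ as $\lambda\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take $s=1$ and decompose $\sS$ at its first vertex. The first segment contributes a factor $\alpha/\kappa(|q|)$. The vertex is childless with probability $1/\alpha$. It has $j\ge2$ children with probability $d_j(1,0)/(\alpha j!)$, and then the tree on top of the segment has transform $d_j(1,\cdot)/d_j(1,0)$. There are $j!$ ways to assign the blocks of $\cP$ to the children, and $\varrho$ is exchangeable. This gives \eqref{eq:limitrec} for $s=1$. The general case follows from
\[
d_j(s,q)=s^{\alpha-j}d_j(1,s^{-\gamma}q),\qquad\kappa(s,q)=s^{\alpha-1}\kappa(s^{-\gamma}q).
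\]
Uniqueness holds by induction on $|I|$.

(ii) List the Galton--Watson vertices of an infinite sequence of copies of $\sS$ in depth-first order. For vertex $i$, let $\Lambda_i$ be the length of its segment, $K_i$ its number of children, and $\delta_i$ the height of the tree placed on top of its segment. These data, together with that tree, form an i.i.d.\ sequence. Let $\ell_i$ be the distance from the bottom of segment $i$ to the first leaf above it. It is a fixed function of the data with indices at least $i$, so the ergodic theorem applies to it.

Let $i$ be a childless vertex with a parent $i_0$, and let $i'$ be its next sibling in cyclic order. There is another leaf within distance $\Lambda_i+2\delta_{i_0}+\ell_{i'}$ of leaf $i$, and the map $i\mapsto i'$ is injective. Consider the first $k$ trees, and let $V_k$ be their total number of vertices. The number of their leaves with no other leaf within distance $4A$ is at most
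\[
k+\sum_{i\le V_k}\big(\ind_{\{\Lambda_i>A\}}+\ind_{\{\ell_i>A\}}+K_i\ind_{\{\delta_i>A\}}\big).
\]
As $k\to\infty$, we have $k/V_k\to0$ by criticality, and the number of leaves is equivalent to $V_k/\alpha$. So the limit superior of the proportion of such leaves is at most
\[
\alpha\big(\P(\Lambda_1>A)+\P(\ell_1>A)+\E[K_1;\delta_1>A]\big).
\]
This tends to $0$ as $A\to\infty$, since $\E[K_1]=1$. In $\mathcal S_{s^\alpha}$, both the number of trees and the unscaled threshold $\delta s^\gamma$ tend to infinity with $s$. The claim follows.
\end{proof}

\section{Proof of the classification}\label{S:proof}

\subsection{Asymptotics of the moments}

Take $\eps=\lambda/b_n$ and $a=a_n$ in Section~\ref{S:moments}. Vertices in different trees of the forest have $H=0$. Therefore
\begin{equation}\label{eq:forest}
\E[\Phi_I(\bar\cF_n)]=\sum_\cP n(n-1)\cdots(n-|\cP|+1)\,(1-u(x))^{n-|\cP|}\prod_{J\in\cP}m_J(x),
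\end{equation}
and $\E[\Phi_\emptyset(\bar\cF_n)]=(1-u(x))^n$.

In the rest of this subsection we assume (A), take $b_n=b(n)$, and let $a_n\to\infty$ be arbitrary. Write $\lambda=s^\alpha$. Since $\Psi(\theta)\sim\eps$, we have $n\theta\to s$. Put
\begin{gather*}
\sm^n_I=n\,\nu(m_I),\qquad d^n_j(s,q)=\frac{b_n}{n^j}D_j\Big(\frac sn,\frac q{a_n}\Big),\qquad\varphi_n(q)=\frac{b_n}{n\,G(a_n/q)},\\
\kappa_n(s,q)=\varphi_n(q)+\int_0^sd^n_2(t,q\oplus0)\,\dd t .
\end{gather*}
The numbers $\sm_I^n$ and $d^n_j(s,q)$, $j\geq 2$, are bounded in $n$. Multiply \eqref{eq:rec} by $b_n$, replace $\theta$ by $s/n$ using \eqref{eq:lip}, and apply \eqref{eq:D1}. We obtain
\begin{equation}\label{eq:scaled}
\big(\sm^n_I+o(1)\big)\,\kappa_n(s,|q|)=s^\alpha\chi_I+\sum_{|\cP|\ge2}d^n_{|\cP|}(s,q^\cP)\prod_{J\in\cP}\sm^n_J+o(1).
\end{equation}
The functions $b_n\Psi(s/n)$ converge to $s^\alpha$, and each of their derivatives is monotone. So the derivatives converge too:
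\begin{equation}\label{eq:deriv}
\kappa_n(s,0)\to\alpha s^{\alpha-1},\qquad d_j^n(s,0)\to\Big|\frac{\dd^j}{\dd s^j}s^\alpha\Big| .
\end{equation}

\begin{lemma}\label{lem:shape}
Let $j\ge2$.
\begin{enumerate}[\rm(i)]
\item If $\alpha<2$, then $b_n\P_\nu(\Delta>rn)\to c_\alpha r^{-\alpha}/\alpha$ for all $r>0$. Moreover, with $H$ the array of Section~\ref{SS:results},
\[
d^n_j(s,q)=b_n\,\E_\nu\big[(\Delta/n)^je^{-s\Delta/n}e^{-\langle q,H\rangle/a_n}\big]+o(1).
\]
\item If {\rm(B)} holds, $a_n=a(n)$, and $\alpha=2$ or $\beta=1$, then $d_j^n(s,q)-d_j^n(s,0)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $h$ is bounded on $B$, we have $\Psi(\theta)=\E_\nu[e^{-\theta\Delta}-1+\theta\Delta]+O(\theta^2)$. The tail estimate is then the Tauberian theorem \cite[Theorem~8.1.6]{BGT}.

Fix $\eta\in(0,1)$. On $\{\eta n\le\Delta\le n/\eta\}$, the product $\prod(1-sh(X_v)/n)$ equals $e^{-s\Delta/n}(1+o(1))$ uniformly. On the same event, $j$ independent picks among the exits are distinct with probability $1-O(1/n)$. So the contributions of this event to the two sides differ by $o(1)$. The event $\{\Delta<\eta n\}$ contributes at most $b_n\E_\nu[(\Delta/n)^2;\Delta<\eta n]$ to either side, and the limit of this is $O(\eta^{2-\alpha})$. The event $\{\Delta>n/\eta\}$ contributes at most $Cb_n\P_\nu(\Delta>n/\eta)$, and the limit of this is $O(\eta^\alpha)$. Now let $\eta\to0$.

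(ii) Fix $\delta>0$. The tuples of exits that all have height at most $\delta a_n$ contribute at most $\delta|q|\,d_j^n(s,0)$ to the difference. It remains to show that the other tuples contribute $o(1)$ to $d^n_j(s,0)$. Given the excursion, their contribution is at most
\[
C\,b_n\min\Big(1,\ \min\Big(1,\frac\Delta n\Big)\cdot\frac1n\sum_{v\in\cL}h(X_v)\ind_{\{|v|>\delta a_n\}}\Big).
\]
To see this, keep each exit with probability $sh(X_v)/n$, and note that a high exit and at least one other exit must be kept. The sum over $v$ has $\P_\nu$-integral $\hat\P_{\hat\nu}(\tau>\delta a_n)$.

If $\beta=1$, then
\[
\hat\P_{\hat\nu}(\tau>t)\le C\,\hat\E_{\hat\nu}\big[(1-e^{-\tau/t})^2\big]=C\Big(\frac2{G(t)}-\frac1{G(t/2)}\Big)=o\Big(\frac1{G(t)}\Big).
\]
As $G(a_n)\sim b_n/n$, the claim follows.

If $\alpha=2$, we use $\hat\P_{\hat\nu}(\tau>t)\le C/G(t)$. It shows that $\{\Delta\le\eta n\}$ contributes at most $C_\delta\,\eta$. It remains to check that $b_n\P_\nu(\Delta>\eta n)\to0$. With $\theta=1/n$ and $K$ as in Section~\ref{S:lines},
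\[
\P_\nu(K\ge3)=\theta\Psi'(\theta)-\Psi(\theta)-\tfrac12\theta^2\Psi''(\theta)=o(1/b_n)
\]
by \eqref{eq:deriv}. Given an excursion with $\Delta>\eta n$, the probability that $K\ge3$ is bounded below for large $n$. This proves the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}: sufficiency}

Assume (A), (B) and (C), and take $a_n=a(n)$ and $b_n=b(n)$. Then $\varphi_n(q)\to q^\beta$.

Suppose first that $\alpha<2$ and $\beta<1$. The array $\varrho$ is a shape, as a limit of shapes. Apply (C) with $t=rn$ for each $r>0$, and use Lemma~\ref{lem:shape}(i) and the regular variation of $a$. For every $\eta>0$, the measure $b_n\P_\nu((\Delta/n,H/a_n)\in\cdot\,)$ restricted to $\{\Delta/n>\eta\}$ converges weakly to
\[
\int_\eta^\infty c_\alpha r^{-1-\alpha}\,\P\big((r,r^\gamma\varrho)\in\cdot\,\big)\,\dd r .
\]
Since $\varphi_n(1)=b_n\E_\nu[(\Delta/n)(1-e^{-H_{11}/a_n})]$, Fatou's lemma and \eqref{eq:p} give $p\le1$. So the triple is admissible. By Lemma~\ref{lem:shape}(i), and the bound on $\{\Delta<\eta n\}$ in its proof, $d^n_j(s,q)\to d_j(s,q)$. If instead $\alpha=2$ or $\beta=1$, the same convergence holds with $\varrho=0$, by Lemma~\ref{lem:shape}(ii) and \eqref{eq:deriv}.

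The function $d^n_2(\cdot,q\oplus0)$ is non-increasing, and its integral over $(0,\eta)$ is at most $\kappa_n(\eta,0)$, which tends to $\alpha\eta^{\alpha-1}$. Hence $\kappa_n(s,q)\to\kappa(s,q)>0$. Comparing \eqref{eq:scaled} with \eqref{eq:limitrec}, an induction on $|I|$ gives $\sm^n_I\to\sm_I$.

By Lemma~\ref{lem:memory}, $nu(x)\to h(x)s$ and $nm_I(x)\to h(x)\sm_I$. So \eqref{eq:forest} converges to \eqref{eq:limitforest} with $z=h(x)$. This means that the $\lambda$-sample of $\bar\cF_n$ converges in law to $\mathcal S_\lambda$. We have $\P(\mathcal S_{s^\alpha}=\emptyset)=e^{-zs}$, so Lemmas~\ref{lem:tight} and~\ref{lem:limit}(ii) show that $\bar\cF_n\to\cF_{h(x)}(\alpha,\beta,\varrho)$. The limit is non-trivial, because $\kappa$ is not constant: it is at least $q^\beta$. \qed

\subsection{Proof of Theorem~\ref{thm:main}: necessity}

Assume that $\bar\cF_n$ converges to a non-trivial limit for some $a_n,b_n\to\infty$, and take $g_i=1$. We use the following fact \cite[Section~VIII.8, Lemma~3]{Fel}. Let $U$ be monotone, $t_n\to\infty$ and $c_{n+1}/c_n\to1$. If $c_nU(t_ny)$ has a positive finite limit for all $y>0$, then $U$ is regularly varying and the limit is a multiple of a power of $y$.

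\paragraph{Condition (A).}
The numbers $(1-u(x))^n$ converge to the Laplace transform of the limiting mass, which lies in $(0,1)$. By Lemma~\ref{lem:memory}, $n\theta(\lambda/b_n)$ has a positive finite limit. This limit is concave in $\lambda$ and vanishes as $\lambda\to0$. So it equals $c\lambda^{1/\alpha}$ for some $\alpha\ge1$, and $\theta(\cdot)$ is regularly varying with index $1/\alpha$. By Proposition~\ref{prop:rec} and \eqref{eq:doubling}, $\Psi$ is regularly varying with index $\alpha\le2$.

Suppose that $\alpha=1$. Since $y^2e^{-y}\le(1-e^{-y})^2$,
\[
n\,m_{\{1,2\}}(x)\le n\,\E_x\big[(1-e^{-\eps|\mu|})^2\big]=n\big(2u_\eps(x)-u_{2\eps}(x)\big)\to0 .
\]
In \eqref{eq:forest} with $I=\{1,2\}$, only the pairs in different trees then contribute in the limit. So the limit space has $H_{12}=0$ for $\mu^{\otimes2}$-a.e.\ pair. But if its support contained a point at height $r>0$, the ball of radius $r/4$ around this point would have positive mass, and pairs in it would satisfy $H_{12}\ge r/2$. The limit would therefore be trivial. Hence $\alpha>1$, which is (A).

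Moreover $1/b_n\sim\Psi(c/n)$, so $b_n/b(n)$ has a positive finite limit. We may thus assume that $b_n=b(n)$, so that \eqref{eq:scaled} applies.

\paragraph{Condition (B).}
The left side of \eqref{eq:forest} converges to a limit that is continuous at $q=0$. By induction on $|I|$ and Lemma~\ref{lem:memory}, each $\sm^n_I$ converges to a limit $\sm^\infty_I$ that is continuous at $q=0$. For a singleton this limit is positive. Then \eqref{eq:scaled} shows that
\[
\kappa_n(s,q)\to\kappa_\infty(s,q):=s^\alpha/\sm^\infty_{\{1\}},
\]
and $\kappa_\infty(s,0+)=\kappa_\infty(s,0)=\alpha s^{\alpha-1}$. By definition,
\begin{equation}\label{eq:sandwich}
\varphi_n(q)\le\kappa_n(s,q)\le\varphi_n(q)+\kappa_n(s,0).
\end{equation}
Letting $n\to\infty$ and then $s\to0$ shows that $\varphi_n(q)$ has a finite limit $\varphi(q)$. It is concave and non-decreasing. The first inequality gives $\varphi(0+)\le\alpha s^{\alpha-1}$ for all $s$, so $\varphi(0+)=0$.

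If $\varphi$ vanished identically, the second inequality would show that $\sm^\infty_{\{1\}}$ does not depend on $q$. All the limiting mass would then be at the root. So $\varphi>0$ on $(0,\infty)$. The sequence $b_n/n$ is regularly varying, and the fact quoted above applies to $1/G$. It shows that $G$ is regularly varying with some index $\beta$, and that $\varphi(q)=c'q^\beta$. Concavity and $\varphi(0+)=0$ give $\beta\in(0,1]$, which is (B).

Since $G(a_n)\sim b_n/(c'n)$, the ratio $a_n/a(n)$ has a positive finite limit. We may thus assume that $a_n=a(n)$.

\paragraph{Condition (C).}
Let $\alpha<2$ and $\beta<1$. In \eqref{eq:scaled} with $I=\{1,\dots,k\}$, the partition into singletons contributes $d^n_k(s,q)\prod_i\sm^n_{\{i\}}$. The other partitions involve only $d^n_j$ with $j<k$. By induction on $k\ge2$, $d^n_k(s,q)$ converges for all $s$ and $q$, to a limit that is continuous at $q=0$.

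Let $H^{(k)}=(H_{ij})_{i,j\le k}$. By Lemma~\ref{lem:shape}(i) and the continuity theorem for Laplace transforms, the finite measures
\[
b_n\,\E_\nu\big[(\Delta/n)^ke^{-\Delta/n}\,\delta_{(\Delta/n,\,H^{(k)}/a_n)}\big]
\]
converge weakly. Their first marginals converge to $c_\alpha r^{k-1-\alpha}e^{-r}\dd r$. Restrict them to $\{1<r\le A\}$, divide by $r^ke^{-r}$, and let $A\to\infty$, using the tail estimate in Lemma~\ref{lem:shape}(i). This shows that $(\Delta/n,H^{(k)}/a_n)$ converges in law under $\P_\nu(\,\cdot\mid\Delta>n)$.

Since $a(rn)/a(n)\to r^\gamma$ locally uniformly in $r$, the array $H^{(k)}/a(\Delta)$ converges in law under the same conditioning. Finally $\P_\nu(\Delta>n+1)\sim\P_\nu(\Delta>n)$, so the convergence extends to real thresholds. This is (C). \qed

\subsection{Proof of Theorem~\ref{thm:main}: existence and uniqueness of the limits}

Fix an admissible triple. Let $\mathbf t$ be a random finite plane tree that is either empty or has at least one edge, and whose number of leaves $J$ has mean $1$. We use as types a symbol $o$ and the finite plane trees. A particle of type $o$ draws a copy of $\mathbf t$. It has no child if this tree is empty, and otherwise it reproduces like a particle of type $\mathbf t$. The children of a particle whose type is a tree have as types the subtrees above the root of that tree, a single vertex being replaced by $o$. We keep only the types that can be reached from $o$.

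The number of leaves, with $h(o)=1$, is a harmonic function, and the spine reaches $o$ from every type. The excursion from $o$ is $\mathbf t$, and $\Delta=J$. We take $f=\ind_{\{o\}}$.

Let $\eta>0$ be small. If $\alpha<2$, let $\P(J=j)=\eta c_\alpha j^{-1-\alpha}$ for $j\ge2$. If $\alpha=2$, let $\P(J=2)=\eta$ and $J\le2$. Choose $\P(J=1)>0$ so that $\E[J]=1$. Then $\Psi(\theta)\sim\eta\theta^\alpha$.

Given $J=j\ge2$, let $\mathbf t$ be the tree whose leaves satisfy
\[
|v_i\wedge v_k|=\lfloor j^\gamma\varrho_{ik}\rfloor+\ind_{\{i=k\}},\qquad i,k\le j,
\]
where $\varrho$ is independent of $J$. Given $J=1$, let $\mathbf t$ be a path of random length $Y\ge1$. If $\beta=1$ we take $Y=1$; then $\tau=1$, and (A), (B), (C) hold. If $\beta<1$, we choose $Y$ so that
\[
\P(J=1)\,\E\big[1-e^{-Y/t}\big]=\big(\eta(1-p)+o(1)\big)\,t^{-\beta}.
\]
When $\alpha<2$, the sum $\sum_{j\ge2}j\,\P(J=j)(1-e^{-j^\gamma y/t})$ is at most $C(y/t)^\beta$. As $t\to\infty$ it is equivalent to $\eta$ times \eqref{eq:p} evaluated at $y/t$. Rounding changes $1/G(t)$ by $O(1/t)$. By dominated convergence, the excursions with $J\ge2$ thus contribute $(\eta p+o(1))t^{-\beta}$ to $1/G(t)$. This is also true when $\alpha=2$, where $p=0$. Hence $1/G(t)\sim\eta t^{-\beta}$, and we may take $a(t)=t^\gamma$. By exchangeability, (C) holds with limit $\varrho$.

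It remains to see that the limit determines the triple. Its total mass has Laplace transform $e^{-z\lambda^{1/\alpha}}$, which gives $z$ and $\alpha$. By \eqref{eq:limitforest} it determines all the $\sm_I$. By \eqref{eq:limitrec} it then determines $\kappa(s,q)$ and, by induction, all the $d_j(s,q)$. We recover $\beta$ from $\kappa(0+,q)=q^\beta$. We recover the law of $\varrho$ by inverting the Laplace transforms in \eqref{eq:dj}. \qed

\begin{remark}
Condition (C) does not follow from (A) and (B). In the construction above, use the shape $\varrho_{ik}=c$ when $\lfloor\log\log j\rfloor$ is even, and the shape $\varrho_{ik}=c\,\ind_{\{i=k\}}$ when it is odd. The functions $\Psi$ and $G$ are the same as with either shape alone, but there is no non-trivial scaling limit.
\end{remark}

\subsection{Proof of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
Since $\Psi''(0+)=\Sigma^2$, we have $\Psi(\theta)\sim\Sigma^2\theta^2/2$. So (A) holds with $\alpha=2$, and (C) is void. By \eqref{eq:green}, (B) is the regular variation of the Green function. Theorem~\ref{thm:main} then gives everything except unboundedness.

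Let $\beta<1$. The segment lengths of $\sS$ have Laplace transform $2/(2+q^\beta)$, so their tail is equivalent to a multiple of $t^{-\beta}$. They are independent of the underlying Galton--Watson tree. The number of leaves of $\mathcal S_{s^2}$, divided by $s^2$, converges in law to the total mass, which is positive. Each segment has rescaled length larger than a given $A$ with probability of order $(As^\gamma)^{-\beta}=A^{-\beta}/s$. So with probability tending to $1$ as $s\to\infty$, the sample contains a point of height larger than $A$. As $A$ is arbitrary, the limit is almost surely unbounded.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:single}]
Let $\mathbb M_n=n\P_x(\bar{\mathcal T}_n\in\cdot\,)$, and fix $\eta>0$. Let $\mathcal K$ be a compact set of spaces. Consider the spaces of mass at least $\eta$ that are obtained from elements of $\mathcal K$ by decreasing the measure, and let $\mathcal K'$ be the closure of this set. It is compact, because relative compactness amounts to covering all but a small mass by boundedly many small balls of bounded height, with marks in a compact set \cite{GPW,DGP}.

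If $\bar\cF_n\in\mathcal K$, then every tree of the forest with mass at least $\eta$ lies in $\mathcal K'$. By independence of the trees,
\[
\mathbb M_n\big(\{|\mu|\ge\eta\}\setminus\mathcal K'\big)\le-\log\P(\bar\cF_n\in\mathcal K).
\]
So the restrictions of $\mathbb M_n$ to $\{|\mu|\ge\eta\}$ are tight.

Next, $\mathbb M_n[1-e^{-\lambda|\mu|}]\to h(x)\lambda^{1/\alpha}$. Hence the image of $\mathbb M_n$ under the total mass converges to a stable L\'evy measure, which has no atoms. It also follows that
\[
\limsup_{n\to\infty}\mathbb M_n\big[|\mu|;|\mu|\le\eta\big]\le C\eta^{1-1/\alpha}.
\]
Therefore every limit point integrates $\Phi_I$ to $\lim_nnm_I(x)=h(x)\sm_I$, for all non-empty $I$ and continuous $g_i$. These integrals determine it, which proves the convergence.
\end{proof}

\end{document}
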